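\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\al}{\widetilde\alpha}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\wD}{\widetilde D}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Hodge and pole order filtrations]
{Hodge and pole order filtrations of singular hypersurfaces in arbitrary dimension}
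\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Hodge filtration $F$ and the pole order filtration $P$ on $H^n(U)$, where $U$ is the complement of a singular hypersurface $D$ of degree $N$ in $\PP^n$, $n\geq 3$. The singularities need not be isolated. If $\al$ is the minimal exponent of $D$ and $2\leq p<\al+1$, we show that $F^p\ne P^p$ exactly when $(p-1)N\geq n+1$. In particular, a hypersurface of degree $N>n$ with rational singularities satisfies $F=P$ only if it is smooth. For several classes of non-rational singularities, including all ordinary multiple points and all Du Bois hypersurfaces without isolated singular points, we show that $F^2\neq P^2$ exactly when $D$ has positive geometric genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x_0,\dots,x_n]$, with $n\geq 3$, and let $f\in S_N$ be a reduced homogeneous polynomial of degree $N$. We write $J_f$ for its Jacobian ideal, $\widehat J_f$ for the saturation of this ideal, and $M(f)=S/J_f$ for the Milnor algebra. Let $D:f=0$ be the associated hypersurface in $X=\PP^n$, let $\Sigma$ be its singular subscheme, defined by $J_f$, and put $U=X\setminus D$.

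The space $H^n(U)=H^n(U,\C)$ carries the Hodge filtration $F$ and the pole order filtration $P$. The subspace $P^p$ is spanned by the rational $n$-forms with a pole of order at most $n-p+1$ along $D$. By Griffiths \cite{Gr} one has $F=P$ when $D$ is smooth, and by Deligne and Dimca \cite{DD} one has $F^p\subset P^p$ in general. The question is for which singular hypersurfaces, and for which $p$, equality survives.

\begin{definition}
We attach the following objects to a singular hypersurface $D$, with local equation $h$.

\noindent (i) The {\it minimal exponent} $\al=\al(D)$ is the smallest root of the polynomials $b_{h,y}(-s)/(1-s)$, for $y\in \Sigma$, where $b_{h,y}$ is the local Bernstein--Sato polynomial.

\noindent (ii) If $\nu:\wD\to D$ is a resolution, the {\it geometric genus} is $p_g(D)=\dim H^0(\wD,\omega_{\wD})$. The {\it adjoint ideal} $\adj(D)\subset\OO_X$ is the ideal containing $h$ for which $\nu_*\omega_{\wD}=\adj(D)\cdot\omega_D$.

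\noindent (iii) We denote by $\Sigma^+$ the reduced union of the positive dimensional components of $\Sigma$, and by $\II^+$ its ideal sheaf.
\end{definition}

By M. Saito \cite{Sa1}, \cite{Sa2}, one has $\al\leq n/2$, the singularities of $D$ are rational if and only if $\al>1$, and
\begin{equation}\label{saito}
F^pH^n(U)=P^pH^n(U)\quad\text{for } p\geq n-\al+1.
\end{equation}
For smaller $p$ the two filtrations may differ on the level of sheaves, but such a difference can disappear in cohomology. Dimca, Saito and Wotzlaw \cite{DSW} proved that it persists, in a certain range of $p$, for a sufficiently general cubic or quartic with one node. They asked what happens for other hypersurfaces with one node. Dimca and Sticlaru settled the case of nodal surfaces in Theorem 1.7 of \cite{DSt}. For isolated weighted homogeneous singularities, $P$ can be computed from the pole order spectral sequence, see \cite{DS1}, \cite{DS2}, \cite{Sa3}.

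Our first result allows a singular locus of any dimension, and requires neither genericity nor weighted homogeneity.

\begin{thm}\label{thmA}
Let $D$ be singular and let $p$ be an integer with $2\leq p<\al+1$. Set $r=(p-1)N-n-1$ and $s=\dim\Sigma$.

\noindent (i) If $r<0$, then $F^pH^n(U)=P^pH^n(U)=H^n(U)$.

\noindent (ii) If $r\geq0$, then
$$\dim P^pH^n(U)-\dim F^pH^n(U)\ \geq\ \dim (S/\widehat J_f)_r\ \geq\ \binom{r+s}{s}>0.$$
\end{thm}

The case $p=2$ gives a converse to Griffiths' theorem.

\begin{cor}\label{corA}
Assume that $D$ has at most rational singularities and $N\geq n+1$. Then $F=P$ on $H^n(U)$ if and only if $D$ is smooth.
\end{cor}

For mild singularities, Theorem \ref{thmA} and \eqref{saito} together decide every step of the filtrations.

\begin{cor}\label{corB}
Let $D$ be singular. Assume either that $D$ is nodal, or that $n$ is odd and $D$ has only simple singularities. Then $F^pH^n(U)\ne P^pH^n(U)$ if and only if
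$$1+\frac{n+1}{N}\leq p\leq\frac{n+1}{2}.$$
\end{cor}

This is the range found in Theorem 1 of \cite{DSW} for general one-nodal cubics and quartics. Corollary \ref{corB} is also within the scope of the methods of \cite{DS1}, \cite{DS2}. The main point of Theorem \ref{thmA} is that it applies to all rational singularities.

For non-rational singularities we use the following local condition on the second derivatives $h_{ij}$ of a local equation:
\begin{equation}\label{H}
\II^+\cdot h_{ij}\subset\adj(D)\quad\text{for all } i,j. \tag{H}
\end{equation}

\begin{thm}\label{thmB}
Assume that $D$ satisfies \eqref{H} at every point. Then $F^2H^n(U)=P^2H^n(U)$ if and only if $D$ is smooth or $p_g(D)=0$.

Condition \eqref{H} holds near a point $y\in D$ in each of the following cases.

\noindent (i) The pair $(X,D)$ is log canonical at $y$, that is $D$ is Du Bois at $y$, and $y$ is not an isolated non-rational double point.

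\noindent (ii) The point $y$ is an isolated semi-weighted homogeneous singularity whose weights satisfy $2\max w_i<\sum w_i$. This includes the ordinary points of any multiplicity.
\end{thm}

These results fall short of a complete comparison of $F$ and $P$. Apart from Theorem \ref{thmB} and Proposition \ref{cyclic}, we do not decide the steps $\al+1\leq p<n-\al+1$. In particular, we do not remove condition \eqref{H} for general $D$.

\medskip

In the second section we dualize the graded de Rham complexes of the two filtrations. The dual of the pole order complex has no cohomology sheaf in the relevant degree, so any Hodge class with a nonzero germ obstructs the equality $F=P$. In the third section we construct such classes and prove Theorem \ref{thmA}. The local ingredients are known. The relation between these complexes and the Du Bois complex, including the appearance of $\OO_\Sigma$ as a cohomology sheaf, comes from \cite{MOPW} and \cite{JKSY}, and the duality for higher rational singularities comes from \cite{FL} and \cite{MP2}.

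In the fourth section we prove Theorem \ref{thmB}. If $F^2=P^2$, then every holomorphic top form on $\wD$ is a global K\"ahler form on $D$. We show that the adjoint polynomials of $D$ then form a representation of $\mathfrak{gl}_{n+1}$. The last section contains examples.

\section{Pole order filtrations, Du Bois complexes and duality}

The sheaf $\OO_X(*D)$ has Saito's Hodge filtration $F_\bullet$ and the pole order filtration $P_i=\OO_X((i+1)D)$, $i\geq 0$. Both vanish in negative indices. One has $\OO_X\subset F_0$ and $F_i\subset P_i$, and
\begin{equation}\label{localeq}
F_i=P_i\quad\text{for } i\leq\al-1,
\end{equation}
see \cite{Sa1} or \cite{DSW}, (1.1). For $G=F$ or $G=P$, let $G^k\Omega^*_X(*D)$ be the subcomplex of the meromorphic de Rham complex with term $\Omega_X^j\otimes G_{j-k}$ in degree $j$. The image of its hypercohomology in $H^*(U)$ is $G^kH^*(U)$. For $1\leq k\leq n$ we set
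$$A^k=Gr_F^k\,\Omega_X^*(*D),\qquad B^k=Gr_P^k\,\Omega_X^*(*D),$$
and we write $\phi_k:A^k\to B^k$ for the natural morphism.

Both complexes contain $\Omega^k_X[-k]$ as a subcomplex. We denote the quotients by $\bar A^k$ and $\bar B^k$. Explicitly, $\bar B^k$ is the complex
\begin{equation}\label{Bbar}
\Omega^k_X\otimes\OO_D(D)\to\Omega_X^{k+1}\otimes\OO_D(2D)\to\dots\to\Omega^n_X\otimes\OO_D((n-k+1)D),
\end{equation}
placed in degrees $k,\dots,n$. Its differentials are nonzero constant multiples of the wedge product with $dh/h$.

Let $\pi:Y\to X$ be a log resolution of $D$ which is an isomorphism over $U$, and let $E=\pi^{-1}(D)_{red}$. We use three standard facts.

\medskip

\noindent (a) The spectral sequence of $F$ degenerates at $E_1$, so that $\HH^n(A^k)=Gr_F^kH^n(U)$. Moreover, there is an isomorphism $A^k\simeq R\pi_*\Omega^k_Y(\log E)[-k]$ which is the identity over $U$. See \cite{Sa0}, \cite{MP1}. We also have $Gr_F^0H^n(U)=H^n(Y,\OO_Y)=0$.

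\noindent (b) The graded pieces $\DB_D^j$ of the Du Bois complex fit into exact triangles
$$R\pi_*\big(\Omega_Y^j(\log E)(-E)\big)\to\Omega_X^j\to\DB_D^j\xrightarrow{+1},$$
see \cite{St}. For $j=n-1$ one has $\DB^{n-1}_D=\nu_*\omega_{\wD}$, and the second arrow is the pull-back of forms.

\noindent (c) One has $\HH^n(B^{n-k+1})=M(f)_{kN-n-1}$, see Proposition 2.2 in \cite{DSt}.

\medskip

For a bounded complex $K$ of coherent sheaves on $X$, set $K^\vee=R{\mathcal Hom}(K,\omega_X)$. Serre duality gives a functorial isomorphism $\HH^n(K)^*=\HH^0(K^\vee)$. For $K=A^k$ or $K=B^k$ there is an exact triangle
\begin{equation}\label{tri}
\Omega_X^{n-k}[k-1]\to\bar K^\vee\to K^\vee\to\Omega_X^{n-k}[k],
\end{equation}
and $\phi_k$ induces a morphism between these two triangles.

\begin{lem}\label{lemdual}
Let $1\leq k\leq n$.

\noindent (i) One has $(\bar A^k)^\vee\simeq\DB_D^{n-k}[k-1]$, compatibly with the morphisms from $\Omega_X^{n-k}[k-1]$.

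\noindent (ii) The cohomology sheaves $\cH^i((B^k)^\vee)$ vanish for $i>-k$.
\end{lem}

\proof
By (a) and Grothendieck duality for $\pi$, we have
$$(A^k)^\vee\simeq R\pi_*\big(\Omega_Y^{n-k}(\log E)(-E)\big)[k].$$
A morphism $\Omega_X^k\to R\pi_*\Omega_Y^k(\log E)$ is the same as a morphism to the torsion free sheaf $\pi_*\Omega_Y^k(\log E)$. It is therefore determined by its restriction to $U$. By duality, the last arrow in \eqref{tri} for $K=A^k$ agrees, up to sign and shift, with the first arrow in (b). Taking cones gives (i).

The term of $B^k$ in degree $k$ is the locally free sheaf $\Omega^k_X(D)$, whose dual lies in degree $-k$. The term in degree $j>k$ is a locally free $\OO_D$-module, whose dual lies in degree $1-j\leq-k$. This proves (ii).
\endproof

Put $Q_k=\cH^0((A^k)^\vee)$. Taking the germs of a hypercohomology class defines a linear map
$$\epsilon_k:\big(Gr_F^kH^n(U)\big)^*=\HH^0((A^k)^\vee)\to H^0(X,Q_k).$$

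\begin{prop}\label{key}
Let $c_k$ be the dimension of the cokernel of $\HH^0((B^k)^\vee)\to\HH^0((A^k)^\vee)$. Then
$$\dim P^{k+1}H^n(U)-\dim F^{k+1}H^n(U)\ \geq\ c_k\ \geq\ \rank\epsilon_k.$$
\end{prop}

\proof
By duality, $c_k$ is the dimension of the kernel of $\HH^n(A^k)\to\HH^n(B^k)$. By (a), an element of this kernel lifts to a class
$$u\in\HH^n(F^k\Omega_X^*(*D))=F^kH^n(U).$$
The image of $u$ in $\HH^n(P^k\Omega^*_X(*D))$ maps to zero in $\HH^n(B^k)$, so it comes from $\HH^n(P^{k+1}\Omega_X^*(*D))$. Hence $u\in P^{k+1}H^n(U)$. The kernel is thus contained in $(F^k\cap P^{k+1})/F^{k+1}$, and the first inequality follows.

Taking germs is functorial, and $\cH^0((B^k)^\vee)=0$ by Lemma \ref{lemdual} (ii). So $\epsilon_k$ vanishes on the image of $\HH^0((B^k)^\vee)$. This gives the second inequality.
\endproof

\section{The case of rational singularities}

We need the following result of Friedman and Laza, with Saito's appendix \cite{FL}, and of Musta\c t\u a and Popa \cite{MP2}. If $k\geq1$ is an integer and $\al>k$, then $D$ has $(k-1)$-rational singularities, and
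\begin{equation}\label{krat}
\DB_D^{k-1}\simeq R{\mathcal Hom}_{\OO_D}(\DB_D^{n-k},\omega_D)=(\DB_D^{n-k})^\vee[1].
\end{equation}

\begin{prop}\label{proprat}
Let $D$ be singular, let $1\leq k<\al$, and set $r=kN-n-1$.

\noindent (i) The space $(Gr_F^kH^n(U))^*$ is a quotient of $M(f)_r$.

\noindent (ii) There is an isomorphism $Q_k\simeq\OO_\Sigma(r)$ under which the image of $\epsilon_k$ contains the image of the restriction map $S_r\to H^0(\OO_\Sigma(r))$.
\end{prop}

\proof
Set $j=n-k+1$. The complexes $A^j$ and $B^j$ involve $F_i$ and $P_i$ only for $i\leq k-1$, so they are equal by \eqref{localeq}. Lemma \ref{lemdual} (i) and \eqref{krat} give
$$(\bar B^j)^\vee\simeq\DB_D^{k-1}[j-1]\simeq(\DB_D^{n-k})^\vee[j].$$
Dualizing, we get $\DB_D^{n-k}\simeq\bar B^j[j]$. A second application of Lemma \ref{lemdual} (i) yields
\begin{equation}\label{AB}
(\bar A^k)^\vee\simeq\bar B^j[n].
\end{equation}

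Since $2k<2\al\leq n$, the groups $H^k(X,\Omega_X^{n-k+1})$ and $H^k(X,\Omega_X^{n-k})$ vanish. The first vanishing shows that $\HH^n(B^j)\to\HH^n(\bar B^j)$ is onto. By \eqref{tri} and \eqref{AB}, the second shows that
$$\HH^n(\bar B^j)=\HH^0((\bar A^k)^\vee)\to\HH^0((A^k)^\vee)$$
is onto. Together with (c), this proves (i).

For (ii), assume first that $k\geq2$. Then \eqref{tri} and \eqref{AB} give
$$Q_k=\cH^0((\bar A^k)^\vee)\simeq\cH^n(\bar B^j).$$
By \eqref{Bbar}, the complex $\bar B^j$ has at least two terms. Its last term is $\OO_D(r)$, and the image of the last differential is generated by the partial derivatives of $h$. Hence $\cH^n(\bar B^j)=\OO_\Sigma(r)$. A polynomial $g\in S_r$ gives a global section of the last term, and so a class in $\HH^n(\bar B^j)$. The germs of this class form the section $g|_\Sigma$. Its image in $\HH^0((A^k)^\vee)$ is therefore sent by $\epsilon_k$ to $g|_\Sigma$.

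If $k=1$, then $(\bar A^1)^\vee=\nu_*\omega_{\wD}=\omega_D=\OO_D(r)$, because the singularities are rational. By \eqref{tri}, the sheaf $Q_1$ is the cokernel of the pull-back map $\Omega_X^{n-1}\to\omega_D$. Take local coordinates $z$, write $dz=dz_1\wedge\dots\wedge dz_n$, and let $\xi$ be a vector field. The pull-back is given, up to sign, by
\begin{equation}\label{res}
\iota_\xi dz\mapsto\Res\frac{\xi(h)\,dz}{h}.
\end{equation}
So $Q_1=\OO_\Sigma(r)$, and each $g\in S_r$ defines a section of $\omega_D$ with image $g|_\Sigma$.
\endproof

\begin{proof}[Proof of Theorem \ref{thmA}]
If $r<0$, then $Gr_F^kH^n(U)=0$ for $0\leq k\leq p-1$, by (a) and Proposition \ref{proprat} (i). Thus $F^pH^n(U)=H^n(U)$, which proves (i).

The kernel of $S_r\to H^0(\OO_\Sigma(r))$ is $(\widehat J_f)_r$. Hence Propositions \ref{key} and \ref{proprat} (ii), applied with $k=p-1$, give the first inequality in (ii). For the second, note that $s+1$ general linear forms are algebraically independent in $S/\widehat J_f$.
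\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
A node has $\al=n/2$. A simple singularity is obtained from a rational double point of a surface by adding $n-3$ squares, so it has $(n-1)/2<\al\leq n/2$. Under either hypothesis, an integer $p\leq(n+1)/2$ satisfies $p<\al+1$, while an integer $p>(n+1)/2$ satisfies $p\geq n-\al+1$. For $p\geq 2$ the claim follows from Theorem \ref{thmA} and \eqref{saito}. For $p\leq1$ both subspaces are equal to $H^n(U)$.
\end{proof}

\begin{rk}
For a nodal surface and $p=2$, the first inequality in Theorem \ref{thmA} (ii) is an equality, by Remark 5.2 (ii) in \cite{DSt}.
\end{rk}

\section{Adjoint polynomials and K\"ahler differentials}

In this section the singularities of $D$ are arbitrary unless stated otherwise. Put $r=N-n-1$ and let
$$W=H^0(X,\adj(D)(r))\subset S_r$$
be the space of adjoint polynomials. The residue identifies $W$ with $H^0(\wD,\omega_{\wD})$, see \cite{La}, 9.3.E. By \eqref{res}, the ideal $\adj(D)$ contains the ideal $(h,h_1,\dots,h_n)$ of $\Sigma$. We write $\Omega_D^{n-1}$ for the sheaf of K\"ahler forms of degree $n-1$ on $D$, torsion included.

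\begin{prop}\label{kahler}
One has $\dim H^n(U)/F^2H^n(U)=p_g(D)$. If $F^2H^n(U)=P^2H^n(U)$, then the pull-back map
$$H^0(D,\Omega_D^{n-1})\to H^0(\wD,\omega_{\wD})$$
is surjective.
\end{prop}

\proof
As $n\geq3$, we have $H^0(X,\Omega_X^{n-1})=H^1(X,\Omega_X^{n-1})=0$. So \eqref{tri} gives $\HH^0(\bar K^\vee)=\HH^0(K^\vee)$ for $K=A^1$ and $K=B^1$. The first claim now follows from (a), (b) and Lemma \ref{lemdual} (i).

Assume that $F^2=P^2$. By Proposition \ref{key}, the morphism
$$(\bar B^1)^\vee\to(\bar A^1)^\vee=\nu_*\omega_{\wD}$$
is surjective on $\HH^0$. By \eqref{Bbar}, its source is the complex
$$\dots\to\Omega_X^{n-2}\otimes\OO_D(-D)\xrightarrow{\ dh\wedge\ }\Omega_X^{n-1}\otimes\OO_D,$$
which ends in degree $0$. Its cohomology sheaf in degree $0$ is $\Omega_D^{n-1}$. The first arrow in \eqref{tri} induces, up to sign, the restriction $\Omega_X^{n-1}\to\Omega_D^{n-1}$.

Since the target $\nu_*\omega_{\wD}$ is a sheaf placed in degree $0$, the morphism factors through a map $\Omega_D^{n-1}\to\nu_*\omega_{\wD}$. By Lemma \ref{lemdual} (i), the composite of this map with the surjection $\Omega_X^{n-1}\to\Omega_D^{n-1}$ is the pull-back of forms, up to sign. Hence the map itself is the pull-back, up to sign, and it is surjective on global sections.
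\endproof

The torsion of $\Omega_D^{n-1}$ is what makes the next lemma work.

\begin{lem}\label{vanish}
Suppose that $g\in W$ corresponds to the pull-back of a section $\eta\in H^0(D,\Omega_D^{n-1})$. Then, near any point of $D$, we can write
\begin{equation}\label{gxi}
g=ah+\sum_i\xi_ih_i\quad\text{with } a\in\OO_X \text{ and }\xi_i\in\II^+.
\end{equation}
\end{lem}

\proof
Lift $\eta$ locally to a form $\iota_\xi dz$ on $X$. By \eqref{res}, and after changing the sign of $\xi$ if necessary, we get an expression \eqref{gxi} in which the $\xi_i$ are the components of $\xi$.

Both $h$ and $dh$ vanish along $\Sigma^+$. Therefore
$$\Omega_D^{n-1}\otimes\OO_{\Sigma^+}=\Omega_X^{n-1}\otimes\OO_{\Sigma^+}.$$
By the Euler sequence, this is a subbundle of a direct sum of copies of $\OO_{\Sigma^+}(1-n)$. It has no nonzero global section, because $\Sigma^+$ is reduced, projective and without isolated points. So $\eta$ restricts to zero on $\Sigma^+$, which means that all the $\xi_i$ lie in $\II^+$.
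\endproof

\begin{proof}[Proof of Theorem \ref{thmB}]
If $D$ is smooth, then $F=P$. If $p_g(D)=0$, then $F^2H^n(U)=H^n(U)$ by Proposition \ref{kahler}, so $F^2=P^2$.

Conversely, assume that $F^2=P^2$ and $W\neq0$. By Proposition \ref{kahler} and Lemma \ref{vanish}, every $g\in W$ has local expressions \eqref{gxi}. In particular, $g$ vanishes on $\Sigma$. Differentiating \eqref{gxi} in an affine chart gives
$$\partial_jg=(\partial_ja)h+ah_j+\sum_i(\partial_j\xi_i)h_i+\sum_i\xi_ih_{ij}.$$
The first three terms lie in the ideal of $\Sigma$, hence in $\adj(D)$. The last one lies in $\adj(D)$ by \eqref{H}. Using the Euler relation, we see that all $n+1$ homogeneous partial derivatives of $g$ are sections of $\adj(D)(r-1)$. Consequently
$$x_i\frac{\partial g}{\partial x_j}\in W\quad\text{for all } 0\leq i,j\leq n.$$
So $W$ is a nonzero $\mathfrak{gl}_{n+1}$-submodule of the irreducible module $S_r$, and $W=S_r$. All the elements of $S_r$ then vanish on $\Sigma$, and it follows that $\Sigma$ is empty.

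\medskip

It remains to check \eqref{H} in the two cases. On a log resolution $\pi$ on which the strict transform $\wD$ is smooth, one has
$$\adj(D)=\pi_*\OO_Y(K_{Y/X}-\pi^*D+\wD),$$
see \cite{La}, 9.3.E. In case (i), all the coefficients of this divisor are at least $-1$ over a neighborhood of $y$. Hence $\adj(D)$ is a radical ideal there. Its zero set is the non-rational locus of $D$, which is contained in $\Sigma$. If $y\in\Sigma^+$, then $\II^+\subset\adj(D)$ near $y$. If $y\notin\Sigma^+$, then either $\adj(D)$ is trivial at $y$, or it is the maximal ideal and $h$ has multiplicity at least $3$. In all these situations \eqref{H} holds.

In case (ii), normalize the weights so that the principal part of $h$ has degree $1$. Let $g$ be a germ of weighted order greater than $1-\sum w_i$. In the orbifold charts of the weighted blow-up, the form $g\,dz/h$ has no pole along the exceptional divisor, and the strict transform of $D$ is smooth. The residue of this form is therefore holomorphic on a resolution, so $g\in\adj(D)$. Now $h_{ij}$ has weighted order at least $1-2\max w_i$, which is greater than $1-\sum w_i$. For an ordinary point all the weights are equal, and the required inequality reads $2<n$.
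\end{proof}

\section{Some examples}

\begin{ex}
By Corollary \ref{corB}, every nodal cubic threefold satisfies $F=P$ on $H^4(U)$. For every singular cubic fourfold with simple singularities, the two filtrations on $H^5(U)$ differ exactly at $p=3$. For every singular nodal quintic threefold, they differ on $H^4(U)$ exactly at $p=2$, whatever the number and the position of the nodes.
\end{ex}

\begin{ex}
Let $D$ be a simple normal crossing divisor with at least two components. Theorem \ref{thmB} (i) applies, and shows that $F^2H^n(U)=P^2H^n(U)$ if and only if every component has degree at most $n$. The assumption $n\geq3$ is essential, since $F=P$ for all nodal plane curves, see \cite{DSt}.
\end{ex}

Condition \eqref{H} fails, for instance, for the singularity $z_1^2+z_2^4+z_3^4=0$. For cyclic covers, the proof of Theorem \ref{thmB} can be adapted so that no restriction on the type of the singularities is needed. We write $\JJ(cZ)$ for the multiplier ideal of the divisor $cZ$.

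\begin{prop}\label{cyclic}
Let $Z:q(x_1,\dots,x_n)=0$ be a singular reduced hypersurface of degree $N$ in $\PP^{n-1}$, and let $f=x_0^N+q$. Assume that
$$W_k=H^0\big(\PP^{n-1},\JJ(\tfrac kNZ)(k-n)\big)\neq0$$
for some integer $k$ with $n\leq k\leq N/2$. Then $F^2H^n(U)\neq P^2H^n(U)$.
\end{prop}

\proof
Let $u(z)$ be a local equation of $Z$. We first show that $u$ and its derivatives of order at most two lie in $\JJ(\frac12Z)$. Let $v$ be the valuation of a prime divisor $T$ on a log resolution of $Z$, and let $a$ be its log discrepancy. For each such derivative $\psi$ we must check that $v(\psi)+a>v(u)/2$. This is clear if $v(u)<2a$.

If $v(u)\geq 2a$, the center of $T$ has codimension at least two, because $u$ is reduced. At the generic point of $T$, express the forms $dz_i$ in a basis of the forms with logarithmic poles along $T$. The resulting matrix has determinant of order $a$, and corank at least two along $T$. Its inverse thus has a pole of order at most $a-1$, and each $\partial/\partial z_i$ lowers $v$ by at most $a-1$. Hence
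$$v(\psi)+a\geq v(u)-a+2>v(u)/2.$$

Now let $g\in W_k$, and write $t^N+u(z)$ for the local equation of $D$. The polynomial $x_0^{N-1-k}g$ has degree $N-n-1$, and the corresponding residue is a constant multiple of $g\,dz/t^k$. This form is square integrable on $D$, by the analytic description of $\JJ(\frac kNZ)$. So it is holomorphic on $\wD$.

Suppose that $F^2=P^2$. Proposition \ref{kahler} and \eqref{res} show that $t^{N-1-k}g$ lies locally in the ideal $(t^{N-1},u,u_1,\dots,u_{n-1})$. Taking the coefficient of $t^{N-1-k}$, we get $g\in(u,u_1,\dots,u_{n-1})$. By the first part of the proof, the derivatives of $g$ lie in $\JJ(\frac12Z)\subset\JJ(\frac kNZ)$. So $W_k$ is stable under $\mathfrak{gl}_n$, and it contains all the forms of degree $k-n$. This is impossible, since its elements vanish at the singular points of $Z$.
\endproof

\end{document}
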